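\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the collision criterion\\ for a rough solid in a viscous fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a heavy rigid body falling vertically towards a flat wall, in a 2D incompressible Navier-Stokes flow with no-slip conditions. G\'erard-Varet and Hillairet proved that a body with lower profile $|x_1|^{1+\alpha}$, $0<\alpha\le1$, reaches the wall in finite time exactly when $\alpha<1/2$. We give a short proof of their theorem, with no auxiliary pressure and no estimate of the drag. Incompressibility turns the singular part of the viscous term into the time derivative of an explicit integral, and the threshold appears as the condition for $|x_1|^{-2\alpha}$ to be integrable near $0$.
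\end{abstract}

\section{Introduction}

A body that settles in a viscous liquid must expel the film beneath it before it can touch the bottom. Whether this takes a finite time depends on the shape of the body. The classical two-dimensional model is the following.
\begin{description}
\item[i)] A rigid solid $S(t)$, of constant density $\rho_S$, moves in a bounded domain $\Omega\subset\R^2$. Both have $C^{1,\alpha}$ boundaries, $0<\alpha\le 1$.
\item[ii)] In $F(t)=\Omega\setminus\overline{S(t)}$, a fluid of density $\rho_F>0$ and viscosity $\mu>0$ obeys
$$\rho_F(\pa_t u+u\cdot\na u)-\mu\Delta u+\na p=\rho_F f,\qquad \dv u=0 .$$
\item[iii)] The fluid sticks to $\pa\Omega$ and to $\pa S(t)$. The solid follows Newton's laws, under the force $f$ and the stress of the fluid.
\end{description}

For smooth bodies this model forbids collisions, as was shown by T.~I.~Hesla \cite{Hesla} and M.~Hillairet \cite{H}. D.~G\'erard-Varet and M.~Hillairet \cite{GVH} then found how much roughness is needed to restore them. Their method has since been applied to other boundary conditions \cite{GVHW,HT}, and we refer to F.~Oschmann \cite{O} for a survey. {\em Our purpose is to give a simpler proof of the main result of \cite{GVH}.}

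\medskip
We first recall its setting. Let $\rho=\rho_F\mathbf 1_{F(t)}+\rho_S\mathbf 1_{S(t)}$, and let $v$ be equal to $u$ in the fluid and to the rigid velocity in the solid. This field is divergence free in $\Omega$, with initial value $v_0$. With $D$ the symmetric gradient, the balance of momentum reads
\begin{equation}\label{weak}
\int_0^T\!\!\int_\Omega\Bigl(\rho v\cdot\pa_t\varphi+\rho v\otimes v:D(\varphi)-2\mu D(v):D(\varphi)+\rho f\cdot\varphi\Bigr)+\int_\Omega\rho(0)v_0\cdot\varphi(0)=0
\end{equation}
for all divergence free $\varphi\in C_c^\infty([0,T)\times\Omega)$ such that $D(\varphi)=0$ in $S(t)$.

\begin{definition}
A solution is called {\em strong} on $(0,T)$ if $v\in L^\infty(0,T;H^1_0(\Omega))$, $\pa_t v\in L^2((0,T)\times\Omega)$, and $v\in L^2(0,T;W^{1,p}(\Omega))$ for every finite $p$.
\end{definition}

Take $f$ constant, $\overline{S(0)}\subset\Omega$, and $v_0\in H^1_0(\Omega)$ divergence free and rigid in $S(0)$. By \cite[Theorem 1]{GVH}, there is a unique maximal strong solution, and its lifespan $T_*\in(0,\infty]$ is the time of first collision:
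\begin{equation}\label{Tstar}
\dist(S(t),\pa\Omega)>0\ \mbox{ for } t<T_*,\qquad
\lim_{t\to T_*}\dist(S(t),\pa\Omega)=0\ \mbox{ if } T_*<\infty .
\end{equation}
This Cauchy theory gives its meaning to $T_*$ and does not say whether it is finite. We use no other result from \cite{GVH}. The configuration studied there is described by six assumptions.
\begin{enumerate}
\item The force is gravity: $f=-ge_2$, with $g>0$ and $e_2=(0,1)$.
\item The motion of the solid is a vertical translation.
\item Contact with $\pa\Omega$ cannot take place off the axis $x_1=0$.
\item Close to this axis, $\pa\Omega$ consists of horizontal segments.
\item Close to this axis, the bottom and the top of the solid are the graphs
$$x_2=x_-(t)+|x_1|^{1+\alpha},\qquad x_2=x_+(t)-x_1^2 .$$
\item The densities satisfy $\rho_S>\rho_F$.
\end{enumerate}

\begin{theorem}\label{main} {\bf (Collision criterion, \cite[Theorem 2]{GVH})}

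\smallskip
Let $0<\alpha\le1$, and consider a maximal strong solution for which 1--6 hold. Then $T_*<\infty$ when $\alpha<1/2$, and $T_*=\infty$ when $\alpha\ge1/2$.
\end{theorem}

The proof in \cite{GVH} tests the equations with a field $w_h$ taken from lubrication theory, where $h$ is the distance to the floor. It builds a companion pressure $q_h$ and estimates the Stokes residual $\mu\Delta w_h-\na q_h$, a step that is also found in \cite{GVHW,HT}. It then defines a drag from the stress of $(w_h,q_h)$ on the solid, and compares it with $\|\na w_h\|_{L^2}^2$. This norm and several weighted ones are evaluated through the asymptotics of a family of singular integrals. A refined Poincar\'e inequality, and the absence of contact at the top of the solid, are quoted from \cite{H}.

We keep the idea of this test, and the cubic stream function of \cite{H,GVH}, but we need none of the later steps. {\em We compute the viscous term directly.} For divergence free fields $v$ and $w$, with $v$ vanishing on $\pa\Omega$,
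$$\int_\Omega\na v:\na w=\int_\Omega\pa_2v_1\,\pa_2w_1+\int_\Omega(\pa_1v_2-2\pa_2v_1)\,\pa_1w_2 .$$
In the gap, $w_1$ is a parabola in $x_2$, so the first term only sees the flux of $v$ through vertical sections. Conservation of volume then makes it an exact time derivative. In the second term, $\pa_1w_2$ stays bounded in $L^2$. As a result, the test field is differentiated only once, and no rate of blow-up has to be found. The same computation handles the top of the solid.

\medskip
Several ingredients have antecedents. A remainder like our second term is reached at the end of the appendix of \cite{GVH}, by way of the pressure. Fluxes through the gap give lower bounds on the dissipation in the work of V.~N.~Starovoitov \cite{S}, see also \cite{GSST}, and the drag is computed from a reduced Dirichlet energy in \cite{GVH2}. Explicit potentials that control the distance are used by C.~Grandmont and M.~Hillairet \cite{GH} for a beam, and by D.~Bonheure, M.~Hillairet, C.~Patriarca and G.~Sperone \cite{BHPS} for an ellipse in a channel. The function $\Phi_\alpha$ below is a potential of this kind.

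\medskip
Section 2 states the momentum and energy balances in the form we need. Section 3 proves Theorem \ref{main}. A routine density argument is written out in the appendix.

\section{Momentum and energy of strong solutions}

From now on, assumptions 1--6 are in force. We put the origin at the point of $\pa\Omega$ below the solid and set $h(t)=x_-(t)>0$, so that $v=\dot h\,e_2$ in $S(t)$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, and
$$D_t:=\pa_t+v\cdot\na,\qquad W:=(\rho_S-\rho_F)\,g\,|S(0)|>0$$
for the material derivative and the apparent weight. Constants $C$ never depend on $t$. The following lemma is \eqref{weak} for less regular test functions, and is checked in the appendix.

\begin{lemma}\label{test}
Let $T<T_*$. Let $w\in L^\infty(0,T;H^1_0(\Omega))$ satisfy $\pa_tw\in L^2((0,T)\times\Omega)$, $\dv w=0$, and $w=\lambda(t)e_2$ in $S(t)$. Then $\int_\Omega\rho v\cdot w$ is absolutely continuous on $[0,T]$, and
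\begin{equation}\label{momentum}
\frac{d}{dt}\int_\Omega\rho v\cdot w-\int_\Omega\rho v\cdot D_tw\;=\;\int_\Omega\rho D_tv\cdot w\;=\;-\mu\int_\Omega\na v:\na w-W\lambda .
\end{equation}
\end{lemma}

For $w=v$, this gives $\frac{d}{dt}\bigl(\frac12\int_\Omega\rho|v|^2+Wh\bigr)=-\mu\|\na v\|^2$. Since $Wh>0$, we obtain
\begin{equation}\label{energy}
\sup_{t<T_*}\|v(t)\|^2+\int_0^{T_*}\|\na v(t)\|^2\,dt\le C .
\end{equation}

\section{The collision criterion}

Let $A^-=(0,0)$ and $A^+=(0,L)$ be the points of $\pa\Omega$ that face the two tips of the solid. Their distances to the tips are $h(t)$ and $d-h(t)$, where $d$ is a constant and $0<h(t)<d$. Assumption 3 says that
\begin{equation}\label{K}
K\cap\pa\Omega\subset\{A^-,A^+\},\qquad\mbox{where } K \mbox{ is the closure of }\ \textstyle\bigcup_{t<T_*}S(t).
\end{equation}
By assumptions 4 and 5, there is $\delta\in(0,1)$ such that the two gaps
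\begin{align*}
G^-(t)&=\{\,|x_1|<\delta,\quad 0<x_2<h(t)+|x_1|^{1+\alpha}\,\},\\
G^+(t)&=\{\,|x_1|<\delta,\quad 0<L-x_2<d-h(t)+x_1^2\,\}
\end{align*}
lie in the fluid. Each has a flat side $\Gamma^\pm\subset\pa\Omega$ and a curved side on $\pa S(t)$. We fix an even function $\chi\in C_c^\infty(-\delta,\delta)$, with $0\le\chi\le1$ and $\chi=1$ near $0$, and we define
$$\Phi_\alpha(h):=6\int_{-\delta}^{\delta}\frac{x_1^2\,\chi(x_1)}{(h+|x_1|^{1+\alpha})^2}\,dx_1,\qquad N(h):=\Phi_\alpha(h)-\Phi_1(d-h).$$

\begin{proposition}\label{law}
For all $t<T_*$,
\begin{equation}\label{eqlaw}
|\mu N(h(t))-Wt|\le C\,(1+\sqrt t\,).
\end{equation}
\end{proposition}

Theorem \ref{main} follows at once. Indeed, as $h$ decreases to $0$, $\Phi_\alpha(h)$ increases to $6\int\chi(x_1)|x_1|^{-2\alpha}dx_1$, which is finite if and only if $\alpha<1/2$.

\medskip
{\em If $\alpha<1/2$}, the function $N\le\Phi_\alpha$ is bounded from above. Then \eqref{eqlaw} gives $Wt\le C(1+\sqrt t)$ for all $t<T_*$, so $T_*$ is finite.

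\medskip
{\em If $\alpha\ge1/2$}, the function $|N|$ tends to infinity at both ends of $(0,d)$. Suppose that $T_*<\infty$. By \eqref{eqlaw}, $N(h(t))$ is bounded, so $h$ and $d-h$ stay away from zero. Hence $A^\pm\notin K$, and by \eqref{K} the compact set $K$ does not meet $\pa\Omega$. This contradicts \eqref{Tstar}.

\medskip
It remains to prove Proposition \ref{law}.

\subsection{The test function}

We start from a smooth field that does not depend on time. Choose $\zeta\in C_c^\infty(\R^2)$ with
$$\zeta=1\ \mbox{ near } K,\qquad \zeta=\chi(x_1)\ \mbox{ near }\Gamma^\pm,\qquad \zeta=0\ \mbox{ near the rest of }\pa\Omega .$$
These prescriptions agree where they overlap, by \eqref{K} and the choice of $\chi$, so a partition of unity provides $\zeta$. With $\na^\bot=(-\pa_2,\pa_1)$, let
$$w^0:=\na^\bot(x_1\zeta),\qquad b(x_1):=x_1\chi(x_1).$$
Then $w^0=e_2$ in $S(t)$ for all $t$. On $\pa\Omega$ it vanishes, except on $\Gamma^\pm$, where it equals $b'e_2$. We cancel this trace by one corrector in each gap.

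For the lower gap, we set
$$\gamma:=h+|x_1|^{1+\alpha},\qquad s:=\frac{x_2}{\gamma},\qquad \sigma:=\frac h\gamma,\qquad P(s):=3s^2-2s^3-1,$$
and
$$z:=\na^\bot\bigl(b(x_1)P(s)\bigr)\ \mbox{ in } G^-,\qquad z:=0\ \mbox{ in }\Omega\setminus G^- .$$
Since $x_1\pa_1\gamma=(1+\alpha)(\gamma-h)$, the components of $z$ in $G^-$ are
\begin{equation}\label{z}
z_1=-\frac{6b}{\gamma}\,s(1-s),\qquad z_2=b'P(s)-(1+\alpha)\,\chi\,(1-\sigma)\,sP'(s).
\end{equation}
They vanish for $s=1$ and for $|x_1|$ close to $\delta$. Thus $z$ is divergence free in $\Omega$, and Lipschitz in $(x,h)$ as long as $h$ stays away from $0$. On $\Gamma^-$, where $s=0$, it equals $-b'e_2$. It depends on time through $h=h(t)$.

\begin{lemma}\label{gap}
For almost every $t<T_*$,
\begin{align}
\|z\|+\|\pa_1z_2\|&\le C,\label{a}\\
\Bigl|\int_\Omega\rho v\cdot D_tz\Bigr|&\le C\,\|\na v\|^2,\label{b}\\
\Bigl|\int_\Omega\na v:\na z+\frac{d}{dt}\Phi_\alpha(h)\Bigr|&\le C\,\|\na v\|.\label{c}
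\end{align}
\end{lemma}

\noindent{\bf Proof of the lemma.}

\smallskip
{\em Step 1: Size of the corrector.} In $G^-$ we have $s,\sigma\in[0,1]$, $\gamma\le d+1$, $|b|\le|x_1|^\alpha$ and $|\pa_1\gamma|\le2|x_1|^\alpha\le 2$. The derivatives of $s$ and $\sigma$ in $x_1$ are bounded by $2|x_1|^\alpha/\gamma$, and those in $x_2$ and $h$ by $1/\gamma$. By \eqref{z}, both $\gamma z_1$ and $z_2$ are fixed smooth functions of $(x_1,s,\sigma)$. Hence
\begin{equation}\label{pointwise}
|z|+|\pa_1z_2|\le C\Bigl(1+\frac{|x_1|^\alpha}{\gamma}\Bigr),\qquad |\na z|+|\pa_hz|\le\frac{C}{\gamma^2}.
\end{equation}
The first bound implies \eqref{a}, because
$$\int_{G^-}\frac{|x_1|^{2\alpha}}{\gamma^2}\,dx=\int_{-\delta}^\delta\frac{|x_1|^{2\alpha}}{\gamma}\,dx_1\le\int_{-\delta}^\delta|x_1|^{\alpha-1}\,dx_1<\infty .$$

\smallskip
{\em Step 2: Inertia.} For almost every $x_1$, the field $v(x_1,\cdot)$ belongs to $H^1(0,\gamma)$, with values $0$ and $\dot h\,e_2$ at the two ends. Its maximal modulus $M(x_1)$ on $[0,\gamma]$ therefore satisfies
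$$|\dot h|^2\le M^2\le\gamma\int_0^\gamma|\pa_2v|^2\,dx_2 .$$
As $D_tz=\dot h\,\pa_hz+v\cdot\na z$, the second bound in \eqref{pointwise} gives
$$\int_0^\gamma|v\cdot D_tz|\,dx_2\le C\,\frac{M^2}{\gamma}\le C\int_0^\gamma|\pa_2v|^2\,dx_2 .$$
We integrate in $x_1$ and get \eqref{b}.

\smallskip
{\em Step 3: Viscosity.} Both fields are divergence free, so that
$$\pa_1v_1\,\pa_1z_1+\pa_2v_2\,\pa_2z_2=-2\,\pa_1v_1\,\pa_2z_2 .$$
Moreover, $\int_\Omega\pa_1v_1\,\pa_2z_2=\int_\Omega\pa_2v_1\,\pa_1z_2$. Indeed, both sides equal $-\int_\Omega z_2\,\pa_1\pa_2v_1$ when $v_1\in C_c^\infty(\Omega)$, and the equality extends to $H^1_0(\Omega)$ by density. It follows that
\begin{equation}\label{split}
\int_\Omega\na v:\na z=\int_{G^-}\pa_2v_1\,\pa_2z_1+\int_{G^-}(\pa_1v_2-2\pa_2v_1)\,\pa_1z_2 .
\end{equation}
By \eqref{a}, the last integral is bounded by $C\|\na v\|$.

The other one can be computed exactly. The function $v_1$ vanishes at $x_2=0$ and $x_2=\gamma$, and $\pa_2^2z_1=12\,b/\gamma^3$ does not depend on $x_2$. An integration by parts in $x_2$ yields
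$$\int_{G^-}\pa_2v_1\,\pa_2z_1=-12\int_{-\delta}^\delta\frac{b}{\gamma^3}\,Q\,dx_1,\qquad Q(x_1):=\int_0^\gamma v_1\,dx_2 .$$
The divergence theorem, applied to $v$ in the part of the gap between $-x_1$ and $x_1$, gives
$$Q(x_1)-Q(-x_1)=-2x_1\dot h .$$
Since $b/\gamma^3$ is odd, only the odd part of $Q$ contributes, and
$$\int_{G^-}\pa_2v_1\,\pa_2z_1=12\,\dot h\int_{-\delta}^\delta\frac{x_1^2\,\chi}{\gamma^3}\,dx_1=-\frac{d}{dt}\Phi_\alpha(h).$$
Together with \eqref{split}, this proves \eqref{c}. \hfill$\square$

\subsection{Proof of Proposition \ref{law}}

The proof of Lemma \ref{gap} did not use the equations of motion. It only required $v$ to be a divergence free field of $H^1_0(\Omega)$ that moves with the solid. It thus applies to the upper gap, after the reflection $x_2\mapsto L-x_2$, $v_2\mapsto-v_2$, with $(1,d-h)$ in place of $(\alpha,h)$. Let $\tilde z$ be the corrector of the reflected configuration. We reflect it back and change its sign, that is, we set
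$$z^+(x):=(-\tilde z_1,\tilde z_2)(x_1,L-x_2).$$
This field is divergence free, vanishes in $\Omega\setminus G^+$, and equals $-b'e_2$ on $\Gamma^+$. It satisfies \eqref{a}--\eqref{c}, with $-\Phi_1(d-h)$ in place of $\Phi_\alpha(h)$.

The field
$$w:=w^0+z+z^+$$
is divergence free, vanishes on $\pa\Omega$, equals $e_2$ in $S(t)$, and is Lipschitz on $[0,T]\times\Omega$ for all $T<T_*$. We use it in Lemma \ref{test}, with $\lambda=1$. As $w^0$ is smooth and independent of time, Poincar\'e's inequality gives
$$\Bigl|\int_\Omega\rho v\cdot D_tw^0\Bigr|+\Bigl|\int_\Omega\na v:\na w^0\Bigr|\le C\bigl(\|\na v\|^2+\|\na v\|\bigr).$$
With \eqref{b} and \eqref{c} for the two correctors, \eqref{momentum} becomes
$$\Bigl|\frac{d}{dt}\Bigl(\int_\Omega\rho v\cdot w-\mu N(h)\Bigr)+W\Bigr|\le C\bigl(\|\na v\|^2+\|\na v\|\bigr).$$
We integrate over $(0,t)$. By \eqref{energy} and the Cauchy-Schwarz inequality, the right-hand side contributes at most $C(1+\sqrt t)$. By \eqref{energy} and \eqref{a}, $\int_\Omega\rho v\cdot w$ is bounded. This proves \eqref{eqlaw}, and with it Theorem \ref{main}. \hfill$\square$

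\bigskip
\noindent{\bf Remark.} When $\alpha\ge1/2$, estimate \eqref{eqlaw} also gives the speed of settling. It shows that $h(t)\to0$ and $\Phi_\alpha(h(t))\sim Wt/\mu$ as $t\to\infty$. The substitution $x_1=h^{1/(1+\alpha)}y$ gives, as $h\to0$,
$$\Phi_{1/2}(h)\sim8\,|\ln h|,\qquad \Phi_\alpha(h)\sim 6\,h^{\frac{1-2\alpha}{1+\alpha}}\int_\R\frac{y^2\,dy}{(1+|y|^{1+\alpha})^2}\quad(\alpha>1/2).$$
Hence $\ln h(t)\sim-Wt/(8\mu)$ if $\alpha=1/2$, and $h(t)\sim c\,t^{-\frac{1+\alpha}{2\alpha-1}}$ for some $c>0$ if $\alpha>1/2$.

\appendix
\section*{Appendix: Proof of Lemma \ref{test}}

The function $h$ is Lipschitz on $[0,T]$, since $|\dot h|\,|S(0)|^{1/2}\le\|v\|$. The product $a=v\cdot w$ belongs to $W^{1,p}((0,T)\times\Omega)$ for $p<2$. As $S(t)$ is translated with velocity $v$, and as $\int_\Omega v\cdot\na a=0$, we have
$$\frac{d}{dt}\int_{S(t)}a=\int_{S(t)}D_ta,\qquad \frac{d}{dt}\int_\Omega a=\int_\Omega D_ta .$$
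Writing $\rho=\rho_F+(\rho_S-\rho_F)\mathbf 1_{S(t)}$, we get the absolute continuity and the first equality in \eqref{momentum}.

For the second one, let $V(t)$ be the space of divergence free $\varphi\in H^1_0(\Omega)$ that are equal to some constant $\lambda e_2$ in $S(t)$. For such fields, $\int_\Omega\varphi_2=\int_\Omega\varphi\cdot\na x_2=0$, so that $\int_\Omega\rho f\cdot\varphi=-W\lambda$. Also, $2\int_\Omega D(v):D(\varphi)=\int_\Omega\na v:\na\varphi$. We must show that, for almost every $t$, the continuous linear form
$$\ell_t(\varphi):=\int_\Omega\rho D_tv\cdot\varphi+\mu\int_\Omega\na v:\na\varphi+W\lambda$$
vanishes on $V(t)$.

Let $I\subset(0,T)$ be an open interval with rational ends, and let $\varphi\in C_c^\infty(\Omega)$ belong to $V(t)$ for all $t\in I$. We test \eqref{weak} with $\eta(t)\varphi(x)$, $\eta\in C_c^\infty(I)$, and use the first equality in \eqref{momentum}. This gives $\ell_t(\varphi)=0$ for almost every $t\in I$. By separability in $H^1$, the exceptional null set can be chosen independently of $\varphi$ and $I$. Outside this set, $\ell_t$ vanishes on all divergence free fields of $C_c^\infty(\Omega)$ that equal some $\lambda e_2$ near $\overline{S(t)}$.

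These fields are dense in $V(t)$. Indeed, take $\theta\in C_c^\infty(\Omega)$ equal to $1$ near $\overline{S(t)}$. For $\varphi\in V(t)$, the difference $\varphi-\lambda\na^\bot(x_1\theta)$ is a divergence free field of $H^1_0(F(t))$. In a bounded Lipschitz open set such as $F(t)$, every such field is an $H^1$ limit of smooth, compactly supported, divergence free fields \cite[Chapter I, Theorem 1.6]{T}. \hfill$\square$

\end{document}
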